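\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Fischer--Romik equations\\ for alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer and Romik extended the numbers that count alternating sign matrices by their first two rows to a square array, and proved that this array satisfies a system of linear equations. We give a short, self-contained proof. The array consists of Taylor coefficients of a rational function. The equations are what remains of a three-term relation for its numerator when one term, which vanishes to high order, is dropped. The proof also enlarges the range of the equations. In a final section we give short proofs of the other two theorems of Fischer and Romik.
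\end{abstract}

\section{The theorem}

A \emph{monotone triangle} of order $m$ is a sequence of strictly increasing integer rows, of lengths $1,\dots,m$, in which each row $l$ \emph{interlaces} the next row $k$, meaning that $k_p\le l_p\le k_{p+1}$ for all $p$. Let $\alpha_m(k)$ be the number of monotone triangles with bottom row $k$, with $\alpha_0=1$. Those with bottom row $(1,\dots,n)$ correspond to $n\times n$ alternating sign matrices.

Fix $n\ge2$; we suppress it from the notation $A_{n,i,j}$ of \cite{FR}. For $1\le i<j\le n$ let
\[
A_{i,j}=\alpha_{n-2}\bigl(\{1,\dots,n\}\setminus\{i,j\}\bigr).
\]
Let $\binom ab_+$ be $\binom ab$ if $0\le b\le a$, and $0$ otherwise. Following \cite{FR}, put
\[
c_{i,j,p,q}=(-1)^{i+q+1}\left(\binom{p-j+1}{q-i}_{\!+}-\binom{p-j-1}{q-i-1}_{\!+}\right)
\quad\text{if }p\ge j,
\]
put $c_{i,j,p,q}=0$ if $p<j$, and define
\[
\hat A_{i,j}=A_{i,j}\quad(i<j),\qquad\qquad
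\hat A_{i,j}=\sum_{1\le p<q\le n}c_{i,j,p,q}A_{p,q}\quad(i\ge j).
\]
We use this definition for all integers $i,j\le n$, with $A_{i,j}=0$ when $i\le0$.

\begin{theorem}\label{main}
For $1\le i,j\le n$, and more generally for $3-n\le i,j\le n$,
\begin{equation}\label{eq:main}
\hat A_{i,j}=\sum_{p=i}^n\sum_{q=j}^n(-1)^{p+q}
\binom{2n-i-2}{p-i}\binom{2n-j-2}{q-j}\hat A_{q,p}.
\end{equation}
\end{theorem}

The range $1\le i,j\le n$ is the main theorem of Fischer and Romik \cite[Theorem~1]{FR}. (For $n=1$ their statement reads $0=0$.)

\paragraph{Earlier proofs.}
The proof in \cite{FR} uses the extension of $\alpha_n$ to a polynomial. It imports three identities for this polynomial from \cite{F06,F07}: a six-term exchange identity, annihilation by symmetric difference operators, and a cyclic rotation identity. Three sections of binomial summations then identify $\hat A_{i,j}$ with the coefficients of a specialization of $\alpha_n$.

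The simplest route I know in the literature follows the same plan with two improvements by Fischer. She streamlined the theory of $\alpha_n$ in \cite{F16}. In \cite{F11} she identified the coefficients with $i<j$ by a shorter argument with truncated triangles, which works for any number of rows. To reach Theorem~\ref{main} on this route one still solves a triangular system for the coefficients with $i\ge j$, a twelve-case verification in \cite[\S5]{FR}, and then expands the rotation identity.

\paragraph{What is new.}
We show that \eqref{eq:main} is a truncation of a three-term functional equation, Proposition~\ref{three}. The polynomial $\alpha_n$, its three identities, the identification of its coefficients and the triangular system all disappear from the proof. The numbers $c_{i,j,p,q}$ come from one geometric series, and no binomial sum is evaluated. To my knowledge this deduction and the larger range of indices are new. The complete proof is in Sections~\ref{sec:deduce} and~\ref{sec:three} and assumes no outside result. Section~\ref{sec:more} is not needed for it. Fischer's extension to more than two rows is not treated here.

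\paragraph{Credit for the ingredients.}
Proposition~\ref{three} is a form of Stroganov's functional equation \cite{S}, which he obtained by telescoping a row of the Izergin--Korepin determinant. The expression $D$ below for the partition function with two free rows is due to Karklinsky and Romik \cite{KR}. Denominators like that of $\Phi$ occur in the integral formulas of Colomo and Pronko \cite{CP}. Lemma~\ref{bethe} is a special case of a formula of Fischer and Schreier-Aigner \cite{FS}; we prove it by the cancellation familiar from the Bethe ansatz \cite{L}. Lemma~\ref{det} and its inductive proof are also known; see \cite[Lemma~1]{FRe} and the references there.

\section{From a three-term relation to the theorem}\label{sec:deduce}

Put
\[
W(x,y)=1-x+xy,\qquad F(x,y)=\sum_{1\le i<j\le n}A_{i,j}\,x^{n-i}y^{n-j},
\]
\[
D(x,y)=W(y,x)F(x,y)-W(x,y)F(y,x).
\]
The polynomial $D$ is antisymmetric and has degree at most $n$ in each variable. Reflecting triangles by $r\mapsto n+1-r$ gives $A_{i,j}=A_{n+1-j,n+1-i}$, that is, $F(x,y)=(xy)^{n-1}F(1/y,1/x)$. Since $xy\,W(1/x,1/y)=W(y,x)$, it follows that
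\begin{equation}\label{eq:reflect}
D(x,y)=(xy)^nD(1/y,1/x).
\end{equation}

Expanding $1/W(y,x)=\sum_{m\ge0}(1-x)^my^m$ gives
\begin{equation}\label{eq:S}
S(x,y):=\frac{W(x,y)}{W(y,x)}
=(1-x)+\sum_{m\ge1}\bigl((1-x)^{m+1}+x(1-x)^{m-1}\bigr)y^m .
\end{equation}
Thus $c_{i,j,p,q}=-[x^{q-i}y^{p-j}]\,S$. This coefficient vanishes if $i<j$ and $p<q$, because then $q-i\ge p-j+2$. Both cases in the definition of $\hat A_{i,j}$ are therefore covered by one formula:
\begin{equation}\label{eq:Phi}
\Phi(x,y):=\sum_{i,j\le n}\hat A_{i,j}\,x^{n-i}y^{n-j}
=F(x,y)-S(x,y)F(y,x)=\frac{D(x,y)}{W(y,x)} .
\end{equation}

Write $\bar x=1-1/x$. This substitution has order three: $x\mapsto\bar x\mapsto 1/(1-x)\mapsto x$. The following relation is proved in Section~\ref{sec:three}.

\begin{proposition}\label{three}
We have
\begin{equation}\label{eq:three}
\frac{(1-x)^{n-2}}{x^n}\,D(x,y)+\frac{D(\bar x,y)}{(x-1)^n}
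+(-x)^{n-2}D\Bigl(\frac1{1-x},y\Bigr)=0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Work in $\mathbb Q[[x,y]]$ modulo the ideal $(x^{2n-2},y^{2n-2})$. Put $\mu(x)=-(-x)^n(1-x)^{2-2n}$. As $D$ has degree at most $n$ in $x$, the product $\mu(x)D(\bar x,y)$ is a polynomial in $y$ with coefficients in $\mathbb Q[[x]]$.

Multiply \eqref{eq:three} by $x^n(1-x)^{2-n}$. Its last term becomes divisible by $x^{2n-2}$, so $D(x,y)\equiv\mu(x)D(\bar x,y)$. By antisymmetry, \eqref{eq:three} also holds in the second variable, and in the same way it gives $\mu(x)D(\bar x,y)\equiv\mu(x)\mu(y)D(\bar x,\bar y)$.

Now let $x^*=1/\bar x=-x/(1-x)$. By \eqref{eq:reflect} and $\mu(x)\bar x^n=-(1-x)^{2-n}$,
\[
D(x,y)\equiv\mu(x)\mu(y)D(\bar x,\bar y)=\frac{D(y^*,x^*)}{(1-x)^{n-2}(1-y)^{n-2}} .
\]
Divide by the unit $W(y,x)=(1-x)(1-y)W(x^*,y^*)$ and use \eqref{eq:Phi}:
\[
\Phi(x,y)\equiv\frac{\Phi(y^*,x^*)}{(1-x)^{n-1}(1-y)^{n-1}}
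=\sum_{p,q\le n}(-1)^{p+q}\hat A_{q,p}\,
\frac{x^{n-p}}{(1-x)^{2n-1-p}}\,\frac{y^{n-q}}{(1-y)^{2n-1-q}} .
\]
For $0\le n-i,\,n-j\le 2n-3$, comparing coefficients of $x^{n-i}y^{n-j}$ gives \eqref{eq:main}.
\end{proof}

\section{Proof of the three-term relation}\label{sec:three}

Write $|k|$ for the sum of the entries of a row $k$. If $l$ interlaces $k$, put
\[
w_z(l,k)=z^{|k|-|l|}\prod_p\varepsilon_p,\qquad
\varepsilon_p=\begin{cases}
z^{-1}&\text{if }l_p=k_p,\\
z^{-1}-1+z&\text{if }k_p<l_p<k_{p+1},\\
z&\text{if }l_p=k_{p+1}.
\end{cases}
\]
Note that $w_1(l,k)=1$. Give a triangle with rows $k^{(1)},\dots,k^{(m)}$ the weight $\prod_{r=1}^m w_{z_r}(k^{(r-1)},k^{(r)})$, where $k^{(0)}$ is empty. Let $R_k(z_1,\dots,z_m)$ be the total weight of the triangles with bottom row $k$. Put
\[
\Delta_m=\prod_{1\le p<q\le m}(z_q-z_p),\qquad
\Pi_m=\prod_{1\le p<q\le m}W(z_p,z_q),
\]
and let $\Alt_m f=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)f(z_{\sigma(1)},\dots,z_{\sigma(m)})$.

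\begin{lemma}\label{bethe}
For $k_1<\dots<k_m$ we have $\Delta_mR_k=\Alt_m\bigl[\Pi_m\,z_1^{k_1}\cdots z_m^{k_m}\bigr]$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. Let $k$ have length $m+1$, and put $z=z_{m+1}$ and $t_p=z_p/z$. By induction,
\[
\Delta_{m+1}R_k=z^{|k|}\Alt_m[\Pi_mT],\qquad
T=\sum_{l}\prod_{p=1}^m(z-z_p)\,\varepsilon_p\,t_p^{l_p},
\]
where $l$ runs over the strictly increasing rows interlacing $k$. Summing the $p$th factor alone over $k_p\le l_p\le k_{p+1}$ is a geometric summation. The result is $L_p+U_p$, where
\[
L_p=W(z_p,z)\,t_p^{k_p},\qquad U_p=-W(z,z_p)\,t_p^{k_{p+1}} .
\]
We must exclude the collisions $l_p=l_{p+1}=k_{p+1}$. In such a collision, factors $p$ and $p+1$ have product
\[
C_p=(z-z_p)(z-z_{p+1})(t_pt_{p+1})^{k_{p+1}} .
\]
Collisions at $p$ and at $p+1$ cannot both occur, since $k_{p+1}<k_{p+2}$. By inclusion--exclusion,
\begin{equation}\label{eq:IE}
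T=\sum_J\ \prod_{p\in J}(-C_p)\prod_{p\notin J\cup(J+1)}(L_p+U_p),
\end{equation}
where $J$ runs over the subsets of $\{1,\dots,m-1\}$ with no two consecutive elements.

The identity $(z-x)(z-y)+W(z,x)W(y,z)=W(z,z)W(y,x)$, checked by expanding, gives
\[
C_p-U_pL_{p+1}=W(z,z)\,W(z_{p+1},z_p)\,(t_pt_{p+1})^{k_{p+1}} .
\]
So $\Pi_m(C_p-U_pL_{p+1})$ is symmetric in $z_p,z_{p+1}$. In a summand of \eqref{eq:IE} containing $C_p$, no other factor involves these two variables. Hence we may replace each $C_p$ in turn by $U_pL_{p+1}$ without changing $\Alt_m[\Pi_mT]$.

After these replacements, \eqref{eq:IE} is the inclusion--exclusion formula for the sum of those terms of $\prod_p(L_p+U_p)$ in which no $U$ is immediately followed by an $L$. Therefore
\[
\Delta_{m+1}R_k=\sum_{r=1}^{m+1}\Alt_m\bigl[z^{|k|}\,\Pi_m\,L_1\cdots L_{r-1}U_r\cdots U_m\bigr].
\]
The $r$th bracket is $\Pi_{m+1}z_1^{k_1}\cdots z_{m+1}^{k_{m+1}}$ evaluated at $(z_1,\dots,z_{r-1},z,z_r,\dots,z_m)$, multiplied by the sign $(-1)^{m+1-r}$ of this rearrangement. So the sum is the required antisymmetrization over $\mathfrak S_{m+1}$.
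\end{proof}

\begin{lemma}\label{det}
$\displaystyle\Alt_m\prod_{1\le p\le q\le m}(z_q-\bar z_p)=\det\bigl(z_p^{\,q}-\bar z_p^{\,q}\bigr)_{1\le p,q\le m}$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. The factors with $q=m$ have product $N(z_m)$, where $N(t)=\prod_{p=1}^m(t-\bar z_p)$ has symmetric coefficients. Group the permutations by $\sigma(m)$. By induction and Laplace expansion, the left side is the stated determinant with its last column replaced by $N(z_p)=N(z_p)-N(\bar z_p)$. As $N$ is monic of degree $m$, this is the original last column plus a linear combination of the others.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
Let $R=R_{(0,1,\dots,n-1)}$. Since $W(x,y)=x(y-\bar x)$, the two lemmas give
\[
\Delta_n\,R\,\prod_{p=1}^n\frac{W(z_p,z_p)}{z_p^{\,n}}
=\Alt_n\prod_{1\le p\le q\le n}(z_q-\bar z_p)
=\det\bigl(z_p^{\,q}-\bar z_p^{\,q}\bigr)_{1\le p,q\le n}.
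\]
Sum over the three values $z_1=x,\ \bar x,\ 1/(1-x)$. The first row of the determinant telescopes to zero. Cancel the factors on the left that do not involve $z_1$, and then set $z_2=y$ and $z_3=\dots=z_n=1$, which is allowed because $R$ is a Laurent polynomial. We obtain
\begin{equation}\label{eq:g}
g(x)+g(\bar x)+g\Bigl(\frac1{1-x}\Bigr)=0,
\end{equation}
where
\[
g(x)=W(x,x)\,\frac{(1-x)^{n-2}}{x^n}\,(x-y)R(x,y,1,\dots,1).
\]

It remains to compute $R(x,y,1,\dots,1)$, in which only the first two rows carry weight. A row $l$ interlaces $k$ exactly when the difference $\mathbf 1_k-\mathbf 1_l$ of their indicator vectors has all partial sums in $\{0,1\}$. So complementing rows in $\{1,\dots,n\}$ and reversing their order preserves interlacing. Hence $A_{i,j}$ counts the ways to continue the row $(i,j)$ down to $(1,\dots,n)$. Applying $r\mapsto n-r$, it also counts the ways to continue $(n-j,n-i)$ down to $(0,\dots,n-1)$. By Lemma~\ref{bethe} with $m=2$,
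\[
(x-y)R(x,y,1,\dots,1)=\sum_{1\le i<j\le n}A_{i,j}\,(x-y)R_{(n-j,n-i)}(x,y)=D(x,y).
\]
Finally, replacing $x$ by $\bar x$ or by $1/(1-x)$ divides $W(x,x)$ by $x^2$ or by $(1-x)^2$, respectively. So \eqref{eq:g} divided by $W(x,x)$ is \eqref{eq:three}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The other two theorems of Fischer and Romik}\label{sec:more}

Formula \eqref{eq:Phi} also gives short proofs of the remaining theorems of \cite{FR}. Let $n\ge3$, and let $a_m=\alpha_m(1,\dots,m)$ be the number of $m\times m$ alternating sign matrices. From the definitions, $A_{1,n}=a_{n-2}$ and $\sum_jA_{1,j}=\sum_iA_{i,n}=a_{n-1}$.

\begin{theorem}[{\cite[Theorem~2]{FR}}]
For $1\le i,j\le n$ we have $\hat A_{i,j}=\hat A_{n+1-j,n+1-i}$, except that $\hat A_{n-1,1}=a_{n-2}$ and $\hat A_{n,2}=a_{n-2}-a_{n-1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:reflect} and \eqref{eq:Phi}, $\Phi(x,y)=(xy)^{n-1}\Phi(1/y,1/x)$ as rational functions. So when $\Phi$ is expanded in descending powers of $x$ and $y$, the coefficient of $x^{n-i}y^{n-j}$ is $\hat A_{n+1-j,n+1-i}$. The ascending and descending expansions of $1/W(y,x)$ are $\sum_{m\ge0}(1-x)^my^m$ and $-\sum_{m<0}(1-x)^my^m$. Multiplying their difference by $D$ gives
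\[
\hat A_{i,j}-\hat A_{n+1-j,n+1-i}=[x^{n-i}]\;(1-x)^{n-j}D\Bigl(x,\frac1{1-x}\Bigr),
\]
with the right side expanded in descending powers of $x$.

Put $y=x$ in \eqref{eq:three}. Using the antisymmetry of $D$, and then $W(x,\bar x)=0$, we get
\[
(1-x)^{n-j}D\Bigl(x,\frac1{1-x}\Bigr)
=-\frac{D(x,\bar x)}{x^{n-2}(1-x)^j}
=-\frac{(x-1+x^{-1})F(x,\bar x)}{x^{n-2}(1-x)^j}.
\]
The leading term of $F(x,\bar x)$ is $a_{n-1}x^{n-1}$, so the leading term here is $(-1)^{j+1}a_{n-1}x^{2-j}$. Thus the symmetry holds when $n-i>2-j$, and $\hat A_{n-1,1}-\hat A_{n,2}=a_{n-1}$. The only remaining position, $(n,1)$, is its own mirror image. Finally, the definition gives $\hat A_{n,2}=-\sum_{p=2}^{n-1}A_{p,n}=a_{n-2}-a_{n-1}$.
\end{proof}

The last theorem is the one whose proof occupies most of \cite{FR}. It is stated there as an identity of polynomials in $s,t$. The form below is equivalent, since a polynomial is determined by its values at the integer points $0\le s\le t$.

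\begin{theorem}[{\cite[Theorem~6]{FR}}]
For integers $0\le s\le t$,
\[
\alpha_n(1,\dots,n-2,\,n-1+s,\,n+t)=\sum_{i,j=1}^n\hat A_{i,j}\binom{s+i-1}{i-1}\binom{t+j}{j-1}.
\]
\end{theorem}

\begin{proof}
Encode a triangle by the $n\times(n+t)$ matrix with rows $\mathbf 1_{k^{(r)}}-\mathbf 1_{k^{(r-1)}}$. These matrices are characterized as follows: all partial sums from the left and from the top are $0$ or $1$, every row has sum $1$, and the columns with sum $1$ are those listed in the bottom row of the triangle. As in \cite{F11}, we read the matrix by columns.

Number the rows $0,\dots,n-1$ from the top, and call a row a \emph{hole} while its partial sum is $0$. After $n-2$ columns there are two holes $a<b$, which we record as $x^by^a$. The successive sets of non-holes up to this point form a monotone triangle, so the generating function is $F(x,y)$. The remaining columns make the following moves:
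\begin{itemize}
\item $s$ moves $(a,b)\to(a',b')$ with $a\le a'\le b\le b'$ and $a'<b'$;
\item one merge $(a,b)\to a'$ with $a\le a'\le b$;
\item $t-s$ moves $a\to a'\ge a$, followed by a forced last column.
\end{itemize}
Positions never decrease, so it suffices to impose $b<n$ at the merge and $a<n$ at the end.

Let $Ef=f(x,y)-S(x,y)f(y,x)$, so that $EF=\Phi$. The operator $E$ commutes with multiplication by symmetric series and annihilates $W(x,y)$. A move of the first kind sends $x^by^a$ to
\[
\frac{x^b(y^a-y^{b+1})}{(1-x)(1-y)}-(xy)^b=\frac{x^by^a-(xy)^bW(x,y)}{(1-x)(1-y)} .
\]
Hence it divides $Ef$ by $(1-x)(1-y)$.

Modulo $y^n$, the merge sends $f$ to $[x^{n-1}]\,Ef/((1-x)(1-y))$. To see this, take $f=x^by^a$ with $a<b$. If $b\ge n$, both are zero. Suppose $b<n$. By \eqref{eq:S}, every monomial of $x^ay^bS$ has $x$-degree at most its $y$-degree. So modulo $y^n$ the series $Ef$ has $x$-degree less than $n$, and $[x^{n-1}]\,Ef/(1-x)$ is its value at $x=1$. Since $S(1,y)=y$, the result is $(y^a-y^{b+1})/(1-y)$, as required.

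Each move of the third kind divides by $1-y$. Summing over the final positions $a<n$ applies $[y^{n-1}](1-y)^{-1}$. The number of triangles is therefore
\[
[x^{n-1}y^{n-1}]\,\frac{\Phi(x,y)}{(1-x)^{s+1}(1-y)^{t+2}},
\]
which by \eqref{eq:Phi} is the stated sum.
\end{proof}

\end{document}
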